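\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\AR}{\forall\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\size}[1]{\lVert #1 \rVert}
\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}

\begin{document}
\title{Ultimate Positivity is $\AR$-Complete for Simple Linear
Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Ultimate Positivity Problem is to determine whether a rational
linear recurrence sequence (LRS) has only finitely many negative
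terms.  For simple LRS, Ouaknine and Worrell showed that the problem
is hard for the universal theory of the reals, lies in
\textbf{PSPACE}, and is solvable in polynomial time at each fixed
order.  We close the gap between the first two bounds by proving that
the problem is $\AR$-complete.  The result extends to a class of LRS
with repeated roots, and to all LRS if ``finitely many'' is relaxed to
``a set of density zero''.  We also obtain polynomial time without
bounding the order: a non-degenerate simple LRS of size $L$ whose
normalised dominant roots generate a group of rank $r$ can be handled
in time $g(r)L^{O(r+1)}$, for a computable function $g$.  Under the
Exponential Time Hypothesis this exponent is optimal up to a constant
factor.
\end{abstract}

\section{Introduction}
A sequence $\uu=\langle u_n\rangle_{n=0}^\infty$ of rational numbers
is a \defemph{linear recurrence sequence (LRS)} if there are rationals
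$b_1,\ldots,b_k$, the last of them non-zero, such that
\begin{equation}
u_{n+k}=b_1u_{n+k-1}+\cdots+b_ku_n \qquad (n\geq 0)\,.
\label{eq:rec}
\end{equation}
The length $k$ of the shortest such recurrence is the \defemph{order}
of $\uu$.  For this recurrence, the roots of
$x^k-b_1x^{k-1}-\cdots-b_k$ are the \defemph{characteristic roots} of
$\uu$, and $\uu$ is \defemph{simple} when none of them is repeated.

Three questions about the signs of an LRS have been studied at length
(see the survey~\cite{Survey}):
\begin{enumerate}
\item \defemph{Skolem's Problem}: is some term zero?
\item \defemph{Positivity}: is every term non-negative?
\item \defemph{Ultimate Positivity}: are only finitely many terms
  negative?
\end{enumerate}
None is known to be decidable in general.  Positivity is decidable up
to order 5~\cite{OWlow}, and up to order 9 for simple
LRS~\cite{OWpos}.  Ultimate Positivity is decidable up to order 5,
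while an algorithm for order 6 would compute Diophantine-approximation
constants that are at present out of reach~\cite{OWlow}.

The starting point of this paper is the theorem of Ouaknine and
Worrell~\cite{OW} that Ultimate Positivity is decidable for simple LRS
of all orders.  Their procedure uses polynomial space, and polynomial
time when the order is fixed.  They also prove hardness for $\AR$, the
class of problems that reduce in polynomial time to the universal
theory of the reals, and remark that their upper bound can be refined
to $\mathbf{coNP}^{\AR}$.  The latter class contains $\ER$, so it
differs from $\AR$ unless $\ER=\AR$.  Kelmendi~\cite{Kel} later showed
that for an arbitrary LRS one can decide whether the negative terms
have density zero, again in polynomial space and in polynomial time at
fixed order.  To our knowledge the exact complexity of both problems
has remained open; the recent paper~\cite{DCosta} still quotes the
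bounds of~\cite{OW}.

Our main result, Theorem~\ref{thm:main}, is that \emph{Ultimate
Positivity for simple LRS is $\AR$-complete}, and that so is the
density-zero problem for arbitrary LRS\@.  The first statement holds
for a larger class of sequences, which we call \emph{tame}.  This
class allows repeated roots, and excludes only the kind of
configuration that is responsible for the obstruction at order 6.  By
the recently announced inclusion of $\ER$ in the counting
hierarchy~\cite{Meiburg,OpenAI}, all these problems lie in that
hierarchy; our proofs do not use this inclusion.

Our second result concerns polynomial time.  We show that the relevant
parameter is the rank $r$ of the multiplicative group generated by the
normalised dominant roots.  For non-degenerate tame LRS of any order,
Ultimate Positivity is decidable in time $g(r)\size{\uu}^{O(r+1)}$.
Theorem~\ref{thm:rank} gives a version for degenerate LRS, which
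contains the fixed-order result of~\cite{OW} as a special case.
Theorem~\ref{thm:lower} shows that the exponent cannot be reduced to
$o(r)$ unless the Exponential Time Hypothesis (ETH) fails.

The analytic part of the argument is taken from earlier work.  As
in~\cite{OW}, we pass to the closure of an orbit in a torus and
control the non-dominant terms by lower bounds on sums of $S$-units.
As in~\cite{BG,Kel}, we treat densities by equidistribution.  Tame
sequences need no further Diophantine input.  We also need the
multiplicative relations among the characteristic roots.  Computing
them was the bottleneck identified in~\cite{OW}, and
Combot~\cite{Combot} has since shown that it can be done in polynomial
time.

It remains to deal with the exponentially many non-degenerate
subsequences of an LRS, each with its own dominant roots.  We
parametrise all of them by a single torus, computed once.  The choice
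of a subsequence, the cancellations that determine its dominant roots,
and a witness of negativity then fit into one existential sentence.
For the bound in terms of rank, the additional ingredient is that in
the only non-trivial case the relevant roots generate a field of
degree at most $3^{r^2}k$, although the splitting field may have
exponential degree.

\section{Background}
\label{sec:background}
\paragraph{Number Theory.}
We write $\size{X}$ for the bit length of an object $X$.  An algebraic
number is specified by its \defemph{defining polynomial} (its
primitive minimal polynomial over $\ZZ$) and a disc isolating it from
the other roots.  The following tasks take polynomial time: forming
the product or quotient of two algebraic numbers; forming complex
conjugates and moduli; comparing real algebraic numbers; approximating
an algebraic number to a given number of bits; and recognising a root
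of unity and finding its order.  If given algebraic numbers generate a
field of degree $D$, then a primitive element of that field, and
expressions for the numbers as polynomials in it, can be found in time
polynomial in $D$ and the input size.  See~\cite{Lenstra,OWlow} for
these matters.  Since Euler's function satisfies
$\varphi(n)\geq\sqrt{n/2}$, a field of degree $D$ contains at most
$2D^2$ roots of unity.

We use the following quantitative form of a theorem of
Kronecker~\cite{BM}.

\begin{theorem}[Blanksby, Montgomery]
An algebraic integer of degree $e\geq2$ that is not a root of unity
has a conjugate of modulus greater than $1+1/(30e^2\log 6e)$.
\label{thm:BM}
\end{theorem}

We also use two facts about a Euclidean lattice of rank $n$.  First,
if all its non-zero vectors have length at least $\mu$, then the dual
lattice contains $n$ linearly independent vectors of length at most
$n/\mu$~\cite{Ban}.  Second, given a rational Gram matrix, the LLL
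algorithm computes in polynomial time a basis with the following
property: whenever the lattice contains $t$ independent vectors of
length at most $X$, the first $t$ basis vectors have length at most
$2^{(n-1)/2}X$~\cite{LLL}.

\paragraph{Linear Recurrence Sequences.}
An LRS is given by a recurrence and initial values, written in binary.
We may assume that it is not identically zero and that the recurrence
is the shortest one.  If $\gamma_1,\ldots,\gamma_s$ are its distinct
characteristic roots, then
\begin{equation}
u_n=\sum_{j=1}^s\sum_{d=0}^{k-1}c_{j,d}\,n^d\gamma_j^n
\label{eq:closed}
\end{equation}
for unique coefficients $c_{j,d}\in\QQ(\gamma_j)$, which can be
computed in polynomial time~\cite{Cai}.  The multiplicity of
$\gamma_j$ is one more than the largest $d$ with $c_{j,d}\neq0$, and
complex-conjugate roots have complex-conjugate coefficients.  We call
$\lambda_j=\gamma_j/|\gamma_j|$ the \defemph{normalisation} of
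$\gamma_j$.  A root is \defemph{dominant} if its modulus is maximal,
and \defemph{leading} if moreover its multiplicity is maximal among
the dominant roots.

Two roots are \defemph{equivalent} if their quotient is a root of
unity, and $\uu$ is \defemph{non-degenerate} if distinct roots are
never equivalent.  The \defemph{period} $M$ of $\uu$ is twice the
least common multiple of the orders of the roots of unity of the form
$\gamma_i/\gamma_j$.  It is computable in polynomial time and bounded
by a function of $k$, and it equals $2$ when $\uu$ is non-degenerate.
The \defemph{sections} of $\uu$ are the sequences $\langle
u_{Mm+l}\rangle_{m=0}^\infty$ for $0\leq l<M$.  Each non-zero section
is a non-degenerate LRS with roots among the $\gamma_j^M$.  Because
$\lambda_j^2=\gamma_j/\overline{\gamma_j}$, the number $\gamma_j^M$ is
positive if $\lambda_j$ is a root of unity, and is non-real otherwise.

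\begin{definition}
An LRS is \defemph{tame} unless one of its sections has leading roots
that are repeated and include both a real and a non-real number.  The
\defemph{rank} of an LRS is the maximum, over its non-zero sections,
of the rank of the multiplicative group generated by the normalised
leading roots of the section.
\end{definition}

Simple LRS are tame.  More generally, an LRS is tame if no circle
centred at $0$ contains two repeated roots of which exactly one has
argument in $\pi\QQ$.  A non-degenerate LRS with a simple positive
dominant root is also tame, whatever its other roots.  The rank of an
LRS of order $k$ is at most $k/2$.

\paragraph{First-Order Theory of the Reals.}
A \defemph{universal sentence} asserts that a Boolean combination of
polynomial equations and inequalities with integer coefficients holds
for all real values of the variables.  The class $\AR$ consists of the
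languages that are polynomial-time many-one reducible to the set of
true universal sentences, and $\ER$ consists of their complements.  It
is known that $\mathbf{coNP}\subseteq\AR\subseteq
\mathbf{PSPACE}$~\cite{Canny}.  A universal sentence $\Phi$ with $n$
variables and $m$ polynomials of degree at most $d\geq 2$ can be
decided in time $\size{\Phi}^{O(1)}(md)^{O(n)}$~\cite{Ren}.

We use complex variables as abbreviations for pairs of real ones.  A
complex variable can be constrained to equal a given algebraic number
by a quantifier-free formula of polynomial size.

\section{Multiplicative Relations}
\label{sec:relations}
Let $\TT$ denote the complex unit circle, and write
$\boldsymbol{z}^{\xx}=z_1^{x_1}\cdots z_n^{x_n}$.  In this section
$\bl=(\lambda_1,\ldots,\lambda_s)\in\TT^s$ is a tuple of algebraic
numbers generating a field of degree $D$ and a multiplicative group
$\Gamma$ of rank $r$.  Note that $D$ is at most the product $D_0$ of
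the degrees of the $\lambda_j$, and that $D_0$ has polynomial bit
length.  Put
\[
\Lambda=\{\xx\in\ZZ^s : \bl^{\xx}\text{ is a root of unity}\}\,.
\]
The quotient $\ZZ^s/\Lambda$ is free of rank $r$.

Ge~\cite{Ge} computes multiplicative relations in polynomial time when
a field containing all the $\lambda_j$ is part of the input, and
Combot~\cite{Combot} dispenses with that field by working in small
subfields.  We claim no novelty for the polynomial-time computability
of $\Lambda$.  We give a proof because we need it together with the
size estimate in Proposition~\ref{prop:torus}(ii).  The tool is a
variant of the $L^2$ Weil height of Fili and Miner~\cite{FM}.  Being a
quadratic form, it is determined by its values on products of two of
the $\lambda_j$.

\begin{lemma}
There is a real positive semidefinite quadratic form $Q$ in $s$
variables such that $Q(\xx)=0$ for $\xx\in\Lambda$ and
$Q(\xx)\geq(4D)^{-7}$ for $\xx\in\ZZ^s\setminus\Lambda$.  Its matrix
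has trace at most $\size{\bl}^{O(1)}$ and can be approximated to $n$
bits in time polynomial in $\size{\bl}$ and $n$.
\label{lem:form}
\end{lemma}
\begin{proof}
For a non-zero algebraic number $\alpha$ of degree $e$ and a prime
$p$, let
\[
q_\infty(\alpha)=\frac1e\sum_{\alpha'}(\log|\alpha'|)^2
\qquad\text{and}\qquad
q_p(\alpha)=\frac1e\sum_{\alpha'}\ord_p(\alpha')^2\,,
\]
where $\alpha'$ ranges over the conjugates of $\alpha$ in $\mathbb{C}$
and in $\overline{\QQ}_p$ respectively, and $\ord_p(p)=1$.  These
averages may equally be taken over the embeddings of any number field
containing $\alpha$.  Hence, for $q=q_\infty$ or $q=q_p$, the map
$\xx\mapsto q(\bl^{\xx})$ is a positive semidefinite quadratic form
that vanishes on $\Lambda$.  Its matrix has entries
\begin{equation}
\tfrac12\bigl(q(\lambda_i\lambda_j)-q(\lambda_i)-q(\lambda_j)\bigr)\,.
\label{eq:polar}
\end{equation}

Compute the defining polynomials of all the $\lambda_i$ and
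$\lambda_i\lambda_j$.  For $q_\infty$, we approximate
(\ref{eq:polar}) by approximating their roots.  For the forms $q_p$ we
must avoid factoring integers.  Using factor refinement~\cite{BDS},
compute in polynomial time a set $\mathcal{B}$ of pairwise coprime
integers greater than $1$ such that each non-zero coefficient of these
polynomials is, up to sign, a product of powers of elements of
$\mathcal{B}$.  Let $b\in\mathcal{B}$ and let $p$ be any prime
dividing $b$.  The $p$-adic valuation of a coefficient is $\ord_p(b)$
times the exponent of $b$ in it.  The valuations of the roots are the
negated slopes of the Newton polygon, so after division by $\ord_p(b)$
they depend only on these exponents.  It follows that the form
\[
Q_b(\xx)=\bigl(\size{b}/\ord_p(b)\bigr)^2\,q_p(\bl^{\xx})
\]
is independent of the choice of $p\mid b$ and has a rational matrix
computable in polynomial time.  Note that $Q_b(\xx)\geq
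q_p(\bl^{\xx})$.  Define
\[
Q(\xx)=q_\infty(\bl^{\xx})+\sum_{b\in\mathcal{B}}Q_b(\xx)\,.
\]
The size of $\mathcal{B}$, the lengths $\size{b}$, the exponents
above, and the numbers $|\log|\lambda_j'||$ for conjugates
$\lambda_j'$ of $\lambda_j$ are all polynomially bounded.  So is the
trace of $Q$, therefore.

Now let $\xx\in\ZZ^s\setminus\Lambda$, and let $e\leq D$ be the degree
of $\alpha=\bl^{\xx}$.  Suppose that $\alpha$ is not a unit.  Then for
some prime $p$ it has a conjugate of non-zero valuation.  This
valuation is a rational with denominator at most $e$, whence
$q_p(\alpha)\geq e^{-3}$.  Also $q_p(\lambda_j)\neq0$ for some $j$, so
$p$ divides the first or last coefficient of the defining polynomial
of $\lambda_j$, and hence some $b\in\mathcal{B}$.  Thus $Q(\xx)\geq
D^{-3}$.  If instead $\alpha$ is a unit, then $e\geq2$, and
Theorem~\ref{thm:BM} provides a conjugate with
$\log|\alpha'|\geq1/(120e^3)$.  In this case
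$Q(\xx)\geq1/(120^2e^7)\geq(4D)^{-7}$.\qed
\end{proof}

\begin{proposition}
In time polynomial in $\size{\bl}$ one can compute $r$ and vectors
$\ba_1,\ldots,\ba_s\in\ZZ^r$ such that:
\begin{enumerate}
\item[(i)] for some tuple $\be\in\Gamma^r$ of multiplicatively
  independent numbers, each $\lambda_j/\be^{\ba_j}$ is a root of
  unity;
\item[(ii)] the entries of the $\ba_j$ have absolute value at most
  $4^r(D\size{\bl})^{O(1)}$.
\end{enumerate}
\label{prop:torus}
\end{proposition}
\begin{proof}
Let $B=\size{\bl}^{O(1)}$ be a positive integer bounding the trace of
$Q$, and put $\delta=(4D)^{-7}$ and
$\delta_0=(4D_0)^{-7}\leq\delta$.  The form $Q$ descends to
$(\ZZ^s/\Lambda)\otimes\mathbb{R}$.  It is positive definite there,
since otherwise the symmetric convex set $\{Q<\delta\}$ would have
infinite volume and would contain a non-zero lattice point by
Minkowski's theorem.  Thus $\ZZ^s/\Lambda$ is a Euclidean lattice
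whose non-zero vectors have length at least $\sqrt\delta$.  Its dual
contains $r$ independent homomorphisms $\phi:\ZZ^s/\Lambda\to\ZZ$
satisfying $\phi(\xx)^2\leq r^2Q(\xx)/\delta$.  Evaluating them on the
standard basis of $\ZZ^s$, we find that
\begin{equation}
\Lambda^\perp\cap\ZZ^s\text{ contains $r$ independent vectors of
length at most }r\sqrt{B/\delta}\,.
\label{eq:dual}
\end{equation}
By Cramer's rule and Hadamard's inequality, $\Lambda$ then contains
$s-r$ independent vectors of length at most $X=s(sB/\delta_0)^s$, an
integer of polynomial bit length.

Let $C=2^{s+1}X^2/\delta_0$.  Approximating $Q$ to polynomially many
bits, we compute a rational quadratic form $F$ with
\[
\tfrac12|\xx|^2+CQ(\xx)\;\leq\;F(\xx)\;\leq\;\tfrac32|\xx|^2+CQ(\xx)
\qquad(\xx\in\mathbb{R}^s)\,.
\]
Apply the LLL algorithm to $\ZZ^s$ equipped with $F$.  The first $s-r$
vectors of the resulting basis satisfy $F\leq2^sX^2$, whereas
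$F\geq C\delta_0>2^sX^2$ on $\ZZ^s\setminus\Lambda$.  So these vectors
lie in $\Lambda$, and being part of a basis of $\ZZ^s$ they form a
basis of $\Lambda$.  The other $r$ basis vectors lie outside
$\Lambda$, so the value of $F$ tells the two kinds apart.

Next compute a basis of $\Lambda^\perp\cap\ZZ^s$ and LLL-reduce it for
the standard norm.  Let $A$ be the $s\times r$ matrix with the reduced
vectors as columns, and let $\ba_j$ be its $j$th row.  Claim (ii)
follows from (\ref{eq:dual}).  The map $\xx\mapsto\xx A$ from $\ZZ^s$
to $\ZZ^r$ has kernel $\Lambda$, and it is surjective because the
columns of $A$ extend to a basis of $\ZZ^s$.  For (i), take
$\eta_i=\bl^{\xx_i}$, where $\xx_i$ is any preimage of the $i$th unit
vector.\qed
\end{proof}

The tuple $\be$ is never computed.  It serves only to describe the
orbit of $\bl$, by way of Weyl's theorem~\cite{KN}: if the coordinates
of $\boldsymbol{z}\in\TT^r$ are multiplicatively independent, then the
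powers of $\boldsymbol{z}$ are equidistributed in $\TT^r$.  (We regard
$\TT^0$ as a point.)

\begin{corollary}
Let $W\leq2D^2$ be the number of roots of unity in $\Gamma$, and put
$\ww_m=(\eta_1^{Wm},\ldots,\eta_r^{Wm})$.  Then
$\langle\ww_m\rangle_{m=0}^\infty$ is equidistributed in $\TT^r$, and
\[
\lambda_j^{l+Wm}=\lambda_j^l\,\ww_m^{\ba_j}
\qquad(1\leq j\leq s;\ l,m\in\NN)\,.
\]
\label{cor:orbit}
\end{corollary}
\begin{proof}
The $\eta_i^W$ are multiplicatively independent.  Each
$\lambda_j/\be^{\ba_j}$ is a root of unity in $\Gamma$, so its $W$th
power is $1$.\qed
\end{proof}

\section{Algorithm for Ultimate Positivity}
Our one ineffective ingredient is the growth estimate for
non-degenerate recurrences that follows from lower bounds on sums of
$S$-units~\cite{Evertse,PS}; see also~\cite[Chap.~2]{BOOK}.  The form
below is obtained from the usual one by multiplying the sum by
$q^{m+1}$, for an integer $q\geq2$ that clears denominators.

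\begin{theorem}[Evertse, van der Poorten, Schlickewei]
Let $t\geq1$, let $\beta_1,\ldots,\beta_t$ be non-zero algebraic
numbers, and let $z_1,\ldots,z_t\in\TT$ be algebraic numbers such that
$z_i/z_j$ is not a root of unity for $i\neq j$.  If $0<\tau<1$ then
$|\beta_1z_1^m+\cdots+\beta_tz_t^m|>\tau^m$ for all sufficiently large
$m$.
\label{thm:growth}
\end{theorem}

Let $\uu$ be any LRS, with closed form (\ref{eq:closed}).  Apply
Section~\ref{sec:relations} to the normalisations
$\lambda_1,\ldots,\lambda_s$ of \emph{all} its characteristic roots,
dominant or not, obtaining $r$, the $\ba_j$, $W$, and the $\ww_m$.
Observe that $\gamma_i$ and $\gamma_j$ are equivalent exactly when
$|\gamma_i|=|\gamma_j|$ and $\ba_i=\ba_j$.

A \defemph{level} is a pair $(R,d)$, where $R$ is the modulus of a
characteristic root and $0\leq d<k$.  We order levels
lexicographically.  For each level and each $l\in\NN$, define a
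function on $\TT^r$ by
\begin{equation}
g_{l,R,d}(\ww)=\sum_{j\,:\,|\gamma_j|=R}c_{j,d}\,\lambda_j^l\,
\ww^{\ba_j}\,.
\label{eq:g}
\end{equation}
It is real-valued, since complex-conjugate roots have opposite vectors
$\ba_j$.  Its monomials correspond to the equivalence classes $E$ of
roots of modulus $R$, the coefficient for $E$ being
\begin{equation}
\kappa_{l,E,d}=\sum_{\gamma_j\in E}c_{j,d}\,\lambda_j^l\,.
\label{eq:kappa}
\end{equation}
So $g_{l,R,d}$ is identically zero if and only if all these
coefficients vanish.  The \defemph{leading form} $f_l$ is the function
$g_{l,R,d}$ at the highest level where it is not identically zero.  We
put $f_l=0$ if there is no such level.

Leading forms record the leading roots of the sections.  Indeed, if
$\gamma_E$ denotes any member of the class $E$, then
\[
u_{Mm+l}=\sum_E|\gamma_E|^l
\Bigl(\sum_d\kappa_{l,E,d}\,(Mm+l)^d\Bigr)(\gamma_E^M)^m\,.
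\]
Suppose that $f_l\neq0$ has level $(R,d)$.  Then the leading roots of
this sequence, which is a shift of a section, have multiplicity $d+1$
and correspond to the monomials occurring in $f_l$.  A real root
corresponds to the constant monomial.  Consequently $\uu$ is tame if
and only if
\begin{equation}
\text{\begin{minipage}{0.8\textwidth}
each leading form of a level with $d\geq1$ is constant or has constant
term zero.
\end{minipage}}
\label{eq:tame}
\end{equation}

\begin{proposition}
Let $\mathcal{N}=\{n:u_n<0\}$.
\begin{enumerate}
\item[(i)] If $f_l(\ww)<0$ for some $l\in\NN$ and $\ww\in\TT^r$, then
  $\mathcal{N}$ has positive lower density.
\item[(ii)] If $f_0,\ldots,f_{W-1}$ are non-negative on $\TT^r$, then
  $\mathcal{N}$ has density zero.  If in addition $\uu$ is tame, then
  $\mathcal{N}$ is finite.
\end{enumerate}
\label{prop:criterion}
\end{proposition}
\begin{proof}
Fix $l$ and let $n=l+Wm$.  By Corollary~\ref{cor:orbit},
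$u_n=\sum_{(R,d)}R^nn^dg_{l,R,d}(\ww_m)$.  If $f_l=0$ then $u_n=0$ for
all $m$.  Otherwise, with $(R,d)$ the level of $f_l$, we have
\begin{equation}
u_n=R^nn^d\bigl(f_l(\ww_m)+\varepsilon_m\bigr)\,,\qquad
\varepsilon_m\to0\,.
\label{eq:asym}
\end{equation}
When $d=0$ all lower levels have smaller modulus, so that
$\varepsilon_m=O(\tau_0^m)$ for some $\tau_0\in(0,1)$.

(i) For some $\epsilon>0$ the open set $\{f_l<-\epsilon\}$ is
non-empty, and so has positive measure.  By equidistribution it
contains $\ww_m$ for a set of $m$ of positive lower density.  By
(\ref{eq:asym}), $u_n<0$ for all large $m$ in this set.

(ii) It is enough to consider one $l<W$ with $f_l\neq0$.  Let
$\epsilon>0$.  For large $m$, the inequality $u_n<0$ forces $\ww_m$
into the closed set $\{0\leq f_l\leq\epsilon\}$.  The upper density of
such $m$ is at most the measure of this set.  As $\epsilon\to0$ the
measure tends to that of the zero set of $f_l$, which is zero because
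$f_l$ is a non-zero trigonometric polynomial.

Suppose now that $\uu$ is tame.  The constant term of $f_l$ is its
mean value, and is therefore positive.  By (\ref{eq:tame}), either
$f_l$ is a positive constant or $d=0$.  In the first case
(\ref{eq:asym}) gives $u_n>0$ for large $m$.  In the second case,
$f_l(\ww_m)$ is a linear combination, with non-zero algebraic
coefficients, of the powers $(\be^{W\ba})^m$ for finitely many
distinct $\ba\in\ZZ^r$.  No quotient of two of these bases is a root
of unity.  Taking $\tau_0<\tau<1$ in Theorem~\ref{thm:growth}, we get
$f_l(\ww_m)=|f_l(\ww_m)|>\tau^m>|\varepsilon_m|$ for large $m$.  Again
$u_n>0$.\qed
\end{proof}

We come to the main theorem.

\begin{theorem}
Given an LRS $\uu$, one can construct in polynomial time a universal
sentence $\Phi_{\uu}$ that is true if and only if $\{n:u_n<0\}$ has
density zero.  If $\uu$ is tame, then $\Phi_{\uu}$ is true if and only
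if $\uu$ is ultimately positive.  Consequently:
\begin{enumerate}
\item[(i)] Ultimate Positivity is $\AR$-complete for simple LRS, and
  for tame LRS;
\item[(ii)] deciding whether the negative terms of an arbitrary LRS
  have density zero is $\AR$-complete.
\end{enumerate}
\label{thm:main}
\end{theorem}

\begin{table}[t]
\begin{tabular}{p{0.96\textwidth}}
\textbf{Construction of the sentence $\Phi_{\uu}$}\\
\hline
\begin{itemize}
\item[1.] Find the numbers $\gamma_j$, $c_{j,d}$, and $\lambda_j$.
  Sort the roots by modulus and partition them into equivalence
  classes.
\item[2.] Find $r$ and $\ba_1,\ldots,\ba_s$ by
  Proposition~\ref{prop:torus}.  Let $p=\lceil\log_2(2D_0^2)\rceil$,
  where $D_0$ is the product of the degrees of the $\lambda_j$.
\item[3.] Form a conjunction $\Delta$ of constraints expressing that
  $l_0,\ldots,l_{p-1}\in\{0,1\}$, that $\ww\in\TT^r$, and that
  \[
  x_j=\prod_{i<p}\bigl(1-l_i+l_i\lambda_j^{2^i}\bigr)\,,\qquad
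  y_j=\ww^{\ba_j}\qquad(1\leq j\leq s)\,.
  \]
\item[4.] For each level $(R,d)$, let $Z_{R,d}$ be the conjunction of
  the equations $\sum_{\gamma_j\in E}c_{j,d'}x_j=0$, over all levels
  $(R',d')>(R,d)$ and all classes $E$ of modulus $R'$.
\item[5.] Output the universal closure of the negation of
  \[
  \Delta\wedge\bigvee_{(R,d)}\Bigl(Z_{R,d}\wedge\mathrm{Re}
  \sum_{j\,:\,|\gamma_j|=R}c_{j,d}\,x_jy_j<0\Bigr)\,.
  \]
\end{itemize}\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The construction is displayed in the table.  Steps 1 and 2 take
polynomial time by Section~\ref{sec:background} and
Proposition~\ref{prop:torus}.  In particular $p$ and the bit lengths
of the $\ba_j$ are polynomially bounded.

In Step 3, each algebraic constant $\lambda_j$ and $c_{j,d}$ receives
its own variable, whose value is fixed by a constraint in $\Delta$.
No field containing all of them is constructed.  The powers
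$\lambda_j^{2^i}$ and $\ww^{\ba_j}$ are defined by repeated squaring,
with an auxiliary variable for each intermediate product and with
$\overline{w_i}$ in place of $w_i^{-1}$.  Thus $\Delta$ has polynomial
size.  There are at most $k^2$ levels, so Steps 4 and 5 also take
polynomial time.

Solutions of $\Delta$ correspond to pairs consisting of an integer
$l=\sum_il_i2^i<2^p$ and a point $\ww\in\TT^r$, and they satisfy
$x_j=\lambda_j^l$.  By (\ref{eq:kappa}), $Z_{R,d}$ says that
$g_{l,R',d'}$ is identically zero at every level above $(R,d)$.  By
(\ref{eq:g}), the inequality in Step 5 says that $g_{l,R,d}(\ww)<0$,
which entails that $g_{l,R,d}$ is not identically zero.  The
disjunction therefore holds exactly when $f_l(\ww)<0$.  So
$\Phi_{\uu}$ asserts that $f_l\geq0$ on $\TT^r$ for all $l<2^p$.  Since
$2^p\geq W$, the two equivalences follow from
Proposition~\ref{prop:criterion}.

This gives the upper bounds in (i) and (ii).  Ultimate Positivity for
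simple LRS is $\AR$-hard by~\cite[Sect.~5]{OW}.  Simple LRS are tame,
and for them the problems in (i) and (ii) coincide, so all the lower
bounds follow.\qed
\end{proof}

Tameness need not be taken as a promise.  Condition (\ref{eq:tame})
depends only on $l$ modulo $W$, and its failure at a level $(R,d)$ is
expressed by $Z_{R,d}$ together with a Boolean combination of
equations $\kappa_{l,E,d}=0$.  Hence the set of LRS that are both tame
and ultimately positive is itself in $\AR$.

We turn to sequences of small rank.  The next lemma begins with an
observation familiar from the study of polynomials with many roots of
maximal modulus; cf.~\cite{Boyd}.

\begin{lemma}
Let $\vv$ be a non-degenerate LRS of order at most $k$ with a positive
leading root $\rho$.  If its normalised leading roots generate a group
of rank $r$, then its leading roots generate a field $K$ of degree at
most $3^{r^2}k$.
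\label{lem:galois}
\end{lemma}
\begin{proof}
Let $\sigma$ be an automorphism of $\overline{\QQ}$ fixing $\rho$, and
let $\gamma$ be a leading root.  Both $\sigma(\gamma)$ and
$\sigma(\overline\gamma)$ are characteristic roots, so have modulus at
most $\rho$.  Their product is $\rho^2$, so $|\sigma(\gamma)|=\rho$.
As $\sigma$ preserves multiplicities, it permutes the leading roots.

Thus $K/\QQ(\rho)$ is Galois.  Its Galois group acts on the group
generated by the numbers $\gamma/\rho$, and hence on the quotient of
that group by its torsion, which is isomorphic to $\ZZ^r$.  If
$\sigma$ acts trivially on this quotient, then $\sigma(\gamma)/\gamma$
is a root of unity for each leading root $\gamma$, and non-degeneracy
gives $\sigma(\gamma)=\gamma$.  The Galois group therefore embeds in
$\mathrm{GL}_r(\ZZ)$.  By a lemma of Minkowski~\cite{Min}, reduction
modulo $3$ is injective on finite subgroups of $\mathrm{GL}_r(\ZZ)$.
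Hence $[K:\QQ(\rho)]\leq3^{r^2}$, while $[\QQ(\rho):\QQ]\leq k$.\qed
\end{proof}

\begin{theorem}
There is a computable function $g$ such that Ultimate Positivity can
be decided in time $g(r)\,(M\size{\uu})^{O(r+1)}$ for tame LRS $\uu$
of rank $r$ and period $M$.  In particular, the problem is solvable in
polynomial time for non-degenerate tame LRS of bounded rank and
arbitrary order, and in time $g'(k)\size{\uu}^{O(k)}$, with $g'$
computable, for tame LRS of order $k$.
\label{thm:rank}
\end{theorem}
\begin{proof}
The shortest recurrence of a section is determined by its first $2k$
terms, so all $M$ sections can be computed in time polynomial in
$M\size{\uu}$.  It suffices to test each non-zero section $\vv$.  Such
a section is non-degenerate, and each of its roots is either positive
or has a normalisation that is not a root of unity.  The roots of the
sections of $\vv$ are the squares of the roots of $\vv$, with the same
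multiplicities.  So $\vv$ is tame.

Let $\gamma_1,\ldots,\gamma_t$ now denote the leading roots of $\vv$.
Let $\rho$ be their modulus, $d+1$ their multiplicity, and
$\lambda_j=\gamma_j/\rho$.  With $c_{j,d}$ taken from the closed form
of $\vv$, put
\[
h(n)=\sum_{j=1}^tc_{j,d}\,\lambda_j^n\,.
\]
The equivalence classes of $\vv$ are singletons, so no cancellation
occurs in (\ref{eq:kappa}).  Every leading form of $\vv$ thus has
level $(\rho,d)$ and satisfies $f_l(\ww_m)=h(l+Wm)$.  Since the
$\ww_m$ are dense, Proposition~\ref{prop:criterion} shows that $\vv$
is ultimately positive if and only if $h(n)\geq0$ for all $n\in\NN$.

If $\rho$ is not a leading root, then $f_0$ is non-zero and has mean
zero, so it takes a negative value and we reject.  Otherwise
Lemma~\ref{lem:galois} shows that $K=\QQ(\gamma_1,\ldots,\gamma_t)$
has degree $D\leq3^{r^2}k$.  Apply Proposition~\ref{prop:torus} to
$(\lambda_1,\ldots,\lambda_t)$ alone.  This yields $r'\leq r$ and
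vectors $\ba'_j\in\ZZ^{r'}$ whose entries are bounded by
$2^{O(r^2)}\size{\vv}^{O(1)}$.  By Corollary~\ref{cor:orbit} for this
tuple, $h$ is non-negative on $\NN$ if and only if
\begin{equation}
\sum_{j=1}^tc_{j,d}\,\lambda_j^l\,\ww^{\ba'_j}\geq0
\qquad\text{for all }\ww\in\TT^{r'}
\label{eq:small}
\end{equation}
holds for each $l<2D^2$.

Compute a primitive element $\theta$ of $K$, and write each
$c_{j,d}\lambda_j^l$ as a rational polynomial in $\theta$.  This takes
time polynomial in $D$ and $\size{\vv}$.  For each $l$, condition
(\ref{eq:small}) becomes a universal sentence in $2r'+2$ real
variables, namely the real and imaginary parts of $\theta$ and of the
coordinates of $\ww$.  It involves $O(r+1)$ polynomials, whose degrees
and coefficient lengths are at most $2^{O(r^2)}\size{\vv}^{O(1)}$.
The sentence can be written out and decided in time
$2^{O(r^3)}\size{\vv}^{O(r+1)}$ by the bound of~\cite{Ren} quoted in
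Section~\ref{sec:background}.  Summing over $l$ and over the sections
gives the stated running time.

For the last assertion, recall that $M=2$ in the non-degenerate case,
and that in general $r\leq k/2$ and $M$ is bounded by a computable
function of $k$.\qed
\end{proof}

\section{Complexity Lower Bound}
We show that the exponent in Theorem~\ref{thm:rank} has the right
order of growth.  Deciding whether an $N$-vertex graph has a clique of
size $r$ is $\mathbf{W}[1]$-hard with parameter $r$.  Assuming ETH, it
cannot be done in time $g(r)N^{o(r)}$ for any computable
$g$~\cite{CHKX,Cygan}.

To turn a polynomial into an LRS we borrow a device
from~\cite[Sect.~5]{OW}.  Write the $j$th prime congruent to $1$
modulo $4$ as $\pi_j\overline{\pi_j}$ with $\pi_j\in\ZZ[i]$, and put
$\lambda_j=\pi_j/\overline{\pi_j}$.  The numbers
$\lambda_1,\ldots,\lambda_r\in\TT\cap\QQ(i)$ can be computed in time
polynomial in $r$, and are multiplicatively independent by unique
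factorisation in $\ZZ[i]$.

\begin{theorem}
Let $g$ be a computable function.  Ultimate Positivity for
non-degenerate simple LRS $\uu$ of rank at most $r$ cannot be decided
in time $g(r)\size{\uu}^{O(1)}$ unless $\mathbf{FPT}=\mathbf{W}[1]$,
nor in time $g(r)\size{\uu}^{o(r)}$ unless ETH fails.
\label{thm:lower}
\end{theorem}
\begin{proof}
Take a graph on the vertices $1,\ldots,N$ and an integer $r$ with
$2\leq r\leq N$.  Let $L_1,\ldots,L_N\in\QQ[x]$ be the Lagrange
interpolation polynomials for the nodes $1/N,\ldots,N/N$.  Thus
$L_a(b/N)$ is $1$ if $a=b$ and $0$ otherwise, and $\sum_aL_a=1$.
Define
\[
F(x_1,\ldots,x_r)=-1+2N^4\sum_{i<j}\;\sum_{(a,b)}
L_a(x_i)^2L_b(x_j)^2\,,
\]
where $(a,b)$ ranges over the ordered pairs of vertices that are equal
or non-adjacent.

If $a_1,\ldots,a_r$ form a clique, then $F(a_1/N,\ldots,a_r/N)=-1$.
Suppose that there is no clique of size $r$, and let
$\xx\in\mathbb{R}^r$.  For each $i$ choose a vertex $a_i$ with
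$|L_{a_i}(x_i)|\geq1/N$.  Some two of these vertices are equal or
non-adjacent, and the corresponding term shows that $F(\xx)\geq1$.

Now let
$u_n=F(\mathrm{Re}\,\lambda_1^n,\ldots,\mathrm{Re}\,\lambda_r^n)
\in\QQ$.  By Weyl's theorem the arguments of $F$ enter every non-empty
open subset of $[-1,1]^r$ infinitely often.  So $\uu$ is ultimately
positive if and only if the graph has no clique of size $r$.

Each monomial of $F$ involves at most two variables, each to a power
less than $2N$.  Hence $u_n$ is a linear combination, with constant
coefficients, of the $n$th powers of the elements of
\[
S=\{\lambda_i^{e}\lambda_j^{e'}:1\leq i<j\leq r,\ e,e'\in\ZZ,\
|e|,|e'|\leq2N\}\,.
\]
This set has $O(r^2N^2)$ elements, lies in $\QQ(i)$, and is closed
under complex conjugation.  Therefore $\prod_{z\in S}(x-z)$ has
rational coefficients and gives a recurrence for $\uu$.  The
recurrence and its initial values can be computed in time polynomial
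in $N$.  The sequence $\uu$ is simple and has rank at most $r$, and it
is non-degenerate because the $\lambda_j$ are multiplicatively
independent.  Either of the two running times in the statement would
thus carry over to the clique problem.\qed
\end{proof}

The other hypotheses of Theorem~\ref{thm:rank} also reflect known
obstacles.  The dependence on $M$ cannot be removed unless
$\mathbf{P}=\mathbf{NP}$: Ultimate Positivity is \textbf{coNP}-hard
already for periodic LRS, which are simple and have rank
$0$~\cite{BP,OWlow}.  As for tameness, the smallest configuration it
excludes consists of three double roots $1$, $\lambda$, and
$\overline\lambda$, where $\lambda\in\TT$ is not a root of unity.
Ouaknine and Worrell~\cite[Sect.~5]{OWlow} showed that deciding
Ultimate Positivity for such LRS, with $\lambda\in\QQ(i)$, would allow
one to compute the Lagrange constant of $\arg(\lambda)/2\pi$ to
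arbitrary precision.

\section{Conclusion}
Ultimate Positivity for simple LRS, and more generally for tame LRS,
is polynomial-time equivalent to the universal theory of the reals.
For non-degenerate sequences of these kinds, the exponent of the
running time is linear in the rank, and under ETH it cannot be
sublinear.

Two limitations of~\cite{OW} persist.  Since Theorem~\ref{thm:growth}
is ineffective, we obtain no index beyond which the terms are
non-negative, and hence no algorithm for Positivity.  Nor do we decide
Ultimate Positivity for all LRS: the case left open is that of a
sequence $\uu$ that is not tame and for which $\Phi_{\uu}$ is true.
It would also be interesting to locate the problem for simple LRS of
fixed positive rank and unbounded period, which our results leave
between \textbf{coNP} and $\AR$.

\end{document}
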